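\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\proba}{\mathbb{P}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Exc}{\mathfrak{e}}
\newcommand{\Zero}{\mathtt{0}}
\newcommand{\One}{\mathtt{1}}
\newcommand{\Cograph}{\mathsf{Cograph}}
\newcommand{\smp}[1]{\langle #1\rangle}

\title[An elementary proof of the cograph limit]{Random cographs: an elementary proof\\
of the Brownian graphon limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot, and independently
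Stufler, showed that uniform random cographs, labeled or unlabeled,
converge to the Brownian cographon. We give a short proof of this theorem
which needs neither singularity analysis nor branching processes.
The labeled case follows from an upper bound on the number of cographs
extending a given graph, together with the Cauchy--Schwarz inequality.
The unlabeled case is reduced to the labeled one: contracting the minimal
modules preserved by a random automorphism leaves a labeled cograph which
is exactly uniform. The proof also gives explicit rates of convergence
for induced subgraphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Cographs are the graphs built from single vertices by disjoint unions and
joins \cite{CLS}. The shape of a large random cograph was determined by
Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite{BBFGMP} and,
independently, by Stufler \cite{Stufler}. In both the labeled and the
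unlabeled model, it is described by a random graphon constructed from a
Brownian excursion, the \emph{Brownian cographon}. This object has since
been studied for its own sake \cite{BDG,Chapuy}, and Lenoir
\cite{Lenoir1,Lenoir2} has obtained it, or a biased version of it, as the
limit of many other classes of labeled graphs.

The existing proofs examine the subtree spanned by $k$ random leaves in
the canonical cotree of the graph. One has to show that this subtree is
asymptotically a uniform binary tree, and that the lengths of its branches
have asymptotically independent and uniform parities.
\begin{itemize}
\item In \cite{BBFGMP}, this is done by singularity analysis of series
counting marked trees according to these parities. The analysis is carried
out a second time in the unlabeled case, for trees equipped with an
automorphism. The papers \cite{Lenoir1,Lenoir2} also use singularity
analysis.
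\item In \cite{Stufler}, it is derived from local limit theorems for the
skeleton of a conditioned Galton--Watson tree. The unlabeled case requires
such a theorem for trees with two types of vertices.
\end{itemize}
The purpose of this note is to show that finite counting arguments
suffice. We do not track parities, and we need no asymptotic formula for
the number of cographs. All our series are formal.

\subsection{Main results}

Let $\bm G_n$ be uniform among cographs with vertex set
$[n]=\{1,\dots,n\}$, and let $\bm G_n^u$ be uniform among isomorphism
classes of cographs with $n$ vertices. We write $W_G$ for the graphon of a
graph $G$ and $\bm W^{1/2}$ for the Brownian cographon (see
Section~\ref{sec:graphons}). The result that we reprove is the main
theorem of \cite{BBFGMP}.

\begin{theorem}[\cite{BBFGMP,Stufler}]\label{th:main}
As $n\to\infty$, both $W_{\bm G_n}$ and $W_{\bm G_n^u}$ converge in
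distribution to $\bm W^{1/2}$ for the cut distance.
\end{theorem}

We obtain it in a quantitative form. Given a graph $G$, choose a uniform
$k$-tuple $(v_1,\dots,v_k)$ of distinct vertices, and let $G\smp{k}$ be the
graph on $[k]$ in which $i$ and $j$ are adjacent when $v_i$ and $v_j$ are.
Let $\bm B_k$ be the cograph of a uniform binary cotree on $[k]$ (see
Section~\ref{ssec:cotrees}), and let $\dTV$ denote the total variation
distance between laws.

\begin{theorem}\label{th:rate}
For all $2\le k\le n$,
\[
\dTV\big(\bm G_n\smp{k},\bm B_k\big)\le \sqrt{\frac{k^3}{n}},
\qquad
\dTV\big(\bm G_n^u\smp{k},\bm B_k\big)\le 6\sqrt{\frac{k^3\log_2 n}{n}}.
\]
\end{theorem}

We are not aware of an earlier statement of such bounds.
Theorem~\ref{th:rate} is proved from scratch. To deduce
Theorem~\ref{th:main}, we quote two general results that the earlier proofs
also use: the Diaconis--Janson criterion for graphon convergence, and
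Aldous' description of the tree spanned by uniform points in a Brownian
excursion.

\subsection{Proof strategy}

In the labeled case, let $M$ be the exponential generating series of
cographs and set $Y=1/(1-M)$. A graph $H$ on $k$ vertices has some number
$b(H)$ of binary cotrees. An induction on $k$ shows that the series of
cographs extending $H$ is at most $b(H)M'Y^{2k-2}$, coefficient by
coefficient. The sum of these upper bounds over $H$ and the exact total
$M^{(k)}$ are both polynomials in $Y$, and they have the same leading term.
By the Cauchy--Schwarz inequality, lower powers of $Y$ have negligible
coefficients. Hence almost nothing is lost in the upper bounds, and
$\proba(\bm G_n\smp{k}=H)$ is asymptotically proportional to $b(H)$.

The induction is a simplified form of the decomposition of marked cotrees
in \cite[Theorem~5.3]{BBFGMP}. Since we allow a graph to be counted once
for each of its binary cotrees, the parities disappear. The idea of
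combining a one-sided bound with the fact that probabilities sum to one is
also used in \cite[Section~6]{BBFGMP}.

\medskip

In the unlabeled case, we start as in \cite{BBFGMP} from a uniform pair
$(G,\sigma)$, where $G$ is a labeled cograph and $\sigma$ an automorphism
of $G$. The minimal modules of $G$ preserved by $\sigma$ partition the
vertex set. We call them \emph{cells}. The key observation is that, given
the cells, the graph obtained by contracting each of them is a
\emph{uniform labeled cograph}. A crude count shows that the cells have
size $O(\log n)$, so a sample of vertices of $G$ is essentially a sample
of vertices of this labeled cograph.

The closest precedent is the description of a random P\'olya tree as a
labeled tree, formed by the fixed points of an automorphism, carrying
forests of logarithmic size \cite{PS,GJW,StuflerOtter}. The unlabeled part
of \cite{Stufler} builds on it. The difference here is that we contract
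modules instead of keeping fixed points, which leads back to the very
model already treated. Our last step is an elementary instance of the
principle that substituting many small graphs into a large one preserves
its limit; compare with the dense regime in \cite{StuflerPD}.

\subsection{Outline of the paper}

Section~\ref{sec:cographs} collects basic facts on cographs.
Section~\ref{sec:graphons} defines the limit and reduces
Theorem~\ref{th:main} to Theorem~\ref{th:rate}. The labeled case is
treated in Section~\ref{sec:labeled} and the unlabeled case in
Section~\ref{sec:unlabeled}.

\section{Cographs, modules and binary cotrees}\label{sec:cographs}

\subsection{Cographs and modules}

Graphs are finite, simple and nonempty, and the \emph{size} of a graph is
its number of vertices. We write $\overline G$ for the complement of $G$
and $G[X]$ for the subgraph induced on $X$. The \emph{join} of two
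vertex-disjoint graphs is their disjoint union together with all edges
between them. \emph{Substituting} a graph $F$ for a vertex $v$ means
replacing $v$ by $F$ and connecting every vertex of $F$ to the former
neighbors of $v$.

\begin{definition}
Cographs form the smallest class of graphs which contains the one-vertex
graphs and is closed under disjoint union and join.
\end{definition}

By induction on this definition, cographs are closed under complement,
induced subgraphs and substitution. Moreover, if $G$ is a cograph of size
at least $2$, then exactly one of $G$ and $\overline G$ is disconnected.

A \emph{module} of a graph $G$ is a nonempty set $X$ of vertices such that
each vertex outside $X$ is adjacent either to all of $X$ or to none of
$X$. The following facts are immediate from the definition.

\begin{observation}\label{obs:modules}
Let $X$ be a module of $G$.
\begin{enumerate}
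\item[(a)] The graphs $G$ and $\overline G$ have the same modules.
A nonempty intersection of modules is a module.
\item[(b)] A subset of $X$ is a module of $G$ if and only if it is a
module of $G[X]$. In particular, every nonempty union of connected
components of $G[X]$ is a module of $G$.
\item[(c)] Let $G/X$ be obtained by contracting $X$ to a single vertex
$*$. Then $G/X$ is isomorphic to an induced subgraph of $G$, and $G$ is
recovered by substituting $G[X]$ for $*$.
\end{enumerate}
\end{observation}

\subsection{Binary cotrees}\label{ssec:cotrees}

A \emph{binary cotree} on a finite set $K$ is a rooted non-plane tree $t$
with leaf set $K$, in which each internal node has two children and is
decorated with $\Zero$ or $\One$. It encodes the graph $\Cograph(t)$ on
$K$, where two leaves are adjacent when their lowest common ancestor is
decorated with $\One$.

For a graph $H$ on $K$, let $b(H)$ be the number of binary cotrees $t$
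with $\Cograph(t)=H$. A \emph{split} of $H$ is an unordered partition
$\{K_1,K_2\}$ of $K$ into two nonempty sets such that $H$ is the disjoint
union or the join of $H[K_1]$ and $H[K_2]$. We have $b(H)=1$ if $|K|=1$.
Otherwise, removing the root of the cotree gives
\begin{equation}\label{eq:b}
b(H)=\sum_{\{K_1,K_2\}\text{ split of }H} b(H[K_1])\,b(H[K_2]).
\end{equation}

Binary cotrees are counted by the usual leaf insertion. Each one on
$[i+1]$ arises exactly once by taking one on $[i]$, choosing one of its
$2i-1$ nodes (leaves included), inserting above it a new node with either
decoration, and attaching the leaf $i+1$ to the new node. Therefore the
cograph $\bm B_k$ of a uniform binary cotree on $[k]$ satisfies
\begin{equation}\label{eq:Bk}
\proba(\bm B_k=H)=\frac{b(H)}{c_k},
\qquad\text{where } c_k=\prod_{i=1}^{k-1}(4i-2).
\end{equation}

\section{Graphons and the Brownian cographon}\label{sec:graphons}

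Nothing in this section is new. We include it to fix the definitions and
to state precisely the two results that we quote.

\subsection{Convergence of random graphons}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$.
The \emph{cut distance} is
\[
\delta_\Box(W,W')=\inf_{\varphi}\ \sup_{S,T\subseteq[0,1]}
\left|\int_{S\times T}\big(W(x,y)-W'(\varphi(x),\varphi(y))\big)\,dx\,dy\right|,
\]
where $\varphi$ ranges over measure-preserving bijections of $[0,1]$ and
$S,T$ are measurable. Graphons at distance zero are identified; see
\cite{Lovasz}. For a graph $G$ on $[n]$, the graphon $W_G$ is the indicator
that $\lceil nx\rceil$ and $\lceil ny\rceil$ are adjacent. Its class does
not depend on the labeling of $G$.

Given a graphon $W$, take independent uniform points $x_1,\dots,x_k$ in
$[0,1]$. Conditionally on them, connect $i$ and $j$ with probability
$W(x_i,x_j)$, independently for all pairs. We call the resulting graph
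$W\smp{k}$. When $W$ is random, the same is done conditionally on $W$.

\begin{theorem}[Diaconis and Janson {\cite[Theorem~3.1 and Section~6]{DJ}}]
\label{th:DJ}
Let $\bm H_n$ be a random graph of size $n$ for each $n$, and let $\bm W$
be a random graphon. Then $W_{\bm H_n}\to\bm W$ in distribution for
$\delta_\Box$ if and only if $\bm H_n\smp{k}\to\bm W\smp{k}$ in
distribution for every $k\ge2$.
\end{theorem}

\subsection{The Brownian cographon and its samples}

Let $\Exc$ be a Brownian excursion of length $1$. Almost surely, its local
minima in $(0,1)$ are strict and have distinct values, so there are
countably many of them. Enumerate them measurably, and decorate them with
independent uniform elements of $\{\Zero,\One\}$, independent of $\Exc$.

\begin{definition}[{\cite[Definition~4.2]{BBFGMP}}]
For $x<y$, set $\bm W^{1/2}(x,y)=\bm W^{1/2}(y,x)=1$ if the minimum of
$\Exc$ on $[x,y]$ is attained at a single point, which lies in $(x,y)$ and
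is decorated with $\One$. Set $\bm W^{1/2}=0$ elsewhere. The random graphon
$\bm W^{1/2}$ is the Brownian cographon.
\end{definition}

Let $x_1,\dots,x_k$ be independent uniform points, independent of the
decorated excursion. Almost surely, the minimum of $\Exc$ between any two
of them is attained at a single interior point. Sort the points, and cut
the sorted list in two at the location of the minimum of $\Exc$ between
its first and last elements. Repeating this in each part until only
singletons remain produces a plane binary tree with $k$ leaves.

\begin{theorem}[Aldous \cite{Aldous}; see {\cite[Theorem~2.11]{LeGall}}]
\label{th:Aldous}
This tree is uniform among plane binary trees with $k$ leaves.
\end{theorem}

The following consequence is \cite[Proposition~4.3]{BBFGMP}; we recall the
argument.

\begin{proposition}\label{prop:sample}
The graphs $\bm W^{1/2}\smp{k}$ and $\bm B_k$ have the same law.
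\end{proposition}

\begin{proof}
Give the label $i$ to the leaf $x_i$. This labeling is uniform and
independent of the plane tree. Every leaf-labeled binary tree has $2^{k-1}$
plane embeddings, so forgetting the embedding leaves a uniform
leaf-labeled binary tree. Its internal nodes are distinct local minima of
$\Exc$, and thus carry independent uniform decorations. We obtain a
uniform binary cotree on $[k]$. The lowest common ancestor of $i$ and $j$
is the location of the minimum of $\Exc$ between $x_i$ and $x_j$, so the
cograph of this cotree is $\bm W^{1/2}\smp{k}$.
\end{proof}

By Theorem~\ref{th:DJ} and Proposition~\ref{prop:sample},
Theorem~\ref{th:main} follows from Theorem~\ref{th:rate} by fixing $k$ and
letting $n\to\infty$.

\section{Convergence of labeled cographs}\label{sec:labeled}

We use the sum, product and set rules for exponential generating series
\cite[Chapter~II]{FS}. We write $A\preceq B$ when $[z^m]A\le[z^m]B$ for all
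$m$.

\subsection{Generating series}

Let $M(z)$ and $L(z)$ be the exponential generating series of cographs and
of connected cographs. Complementation shows that $M=2L-z$, and the
decomposition into connected components that $1+M=e^L$. Set $Y=L'$. This
series counts connected cographs with one distinguished vertex, which has
no label and does not contribute to the exponent of $z$. Differentiating
the two identities gives
\begin{equation}\label{eq:Y}
M'=2Y-1=(1+M)Y,
\qquad\text{hence}\qquad
Y=\frac1{1-M}\quad\text{and}\quad Y'=M'Y^2.
\end{equation}

\subsection{Cographs extending a given graph}

Let $H$ be a graph on a set $K$ of $k\ge1$ vertices. An \emph{extension} of
$H$ is a cograph $G$ on $K\sqcup[m]$, for some $m\ge0$, such that $G[K]=H$.
It is counted with weight $z^m/m!$. We call it \emph{reduced} if every
component of $G$ meets $K$, and \emph{co-reduced} if every component of
$\overline G$ meets $K$. Let $E_H$ and $R_H$ be the series of all
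extensions and of reduced extensions.

Setting aside the components that avoid $K$, we get $E_H=(1+M)R_H$. Since
$E_{\overline H}=E_H$, it follows that $R_{\overline H}=R_H$. In other
words, $R_H$ also counts the co-reduced extensions of $H$.

\begin{proposition}\label{prop:upper}
We have $R_H\preceq b(H)\,Y^{2k-1}$ and $E_H\preceq b(H)\,M'Y^{2k-2}$.
\end{proposition}

\begin{proof}
The second bound is the first one multiplied by $1+M$. We prove the first
by induction on $k$. If $k=1$, then $R_H=Y$.

Let $k\ge2$, let $G$ be a reduced extension of $H$, and let $X$ be the
smallest module of $G$ containing $K$. The cograph $G/X$ is connected,
because every vertex of $G$ has a path to $K$.

Suppose that $G[X]$ is disconnected. The union of its components that meet
$K$ is a module of $G$, so by minimality all its components meet $K$.
Divide them into two nonempty groups, forming graphs $G_1$ and $G_2$, and
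let $K_i$ be the part of $K$ in $G_i$. Then $\{K_1,K_2\}$ is a split of
$H$, and $G[X]$ is the disjoint union of the reduced extensions $G_1$ of
$H[K_1]$ and $G_2$ of $H[K_2]$. If instead $\overline G[X]$ is
disconnected, the same argument expresses $G[X]$ as the join of two
co-reduced extensions $G_1$ and $G_2$, again along a split of $H$.

The split tells us which of the two cases occurs, according to whether $H$
has edges between $K_1$ and $K_2$. Thus $G$ is determined by the split and
the triple $(G/X,G_1,G_2)$, whose three members share the labels in $[m]$.
By the product rule, the induction hypothesis and \eqref{eq:b},
\[
R_H\preceq\sum_{\{K_1,K_2\}\text{ split of }H} Y\,R_{H[K_1]}\,R_{H[K_2]}
\preceq b(H)\,Y^{2k-1}.\qedhere
\]
\end{proof}

\subsection{Comparison of the powers of \texorpdfstring{$Y$}{Y}}

\begin{lemma}\label{lem:powers}
Fix $m\ge1$ and write $a_j=[z^m]Y^j$. Then $a_j\le\sqrt{2j/m}\;a_{j+1}$
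for all $j\ge2$.
\end{lemma}

\begin{proof}
Since $Y=1/(1-M)$, we have $a_j=\sum_{h\ge0}\binom{h+j-1}{h}[z^m]M^h$.
Moreover,
\[
\binom{h+j-1}{h}^2
=\frac{j}{j-1}\cdot\frac{h+j-1}{h+j}\,\binom{h+j-2}{h}\binom{h+j}{h}.
\]
The Cauchy--Schwarz inequality therefore gives
$a_j^2\le\frac{j}{j-1}\,a_{j-1}a_{j+1}$.

On the other hand, \eqref{eq:Y} gives
$zM'\preceq 2zY\preceq 2MY\preceq 2Y$, so that
\[
z\,(Y^{j-1})'=(j-1)\,zM'\,Y^{j}\preceq 2(j-1)\,Y^{j+1}.
\]
Taking the coefficient of $z^m$, we get $m\,a_{j-1}\le2(j-1)\,a_{j+1}$.
The two inequalities together yield $a_j^2\le(2j/m)\,a_{j+1}^2$.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:rate} in the labeled case}

For $1\le i\le n$, consider the positive number
\[
f_i=(n-i)!\,[z^{n-i}]\,M'Y^{2i-2}.
\]
In particular, $f_1$ is the number of cographs on $[n]$. The law of
$\bm G_n$ is invariant under relabeling, so $\bm G_n\smp{k}$ has the law of
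the subgraph of $\bm G_n$ induced on $[k]$. By
Proposition~\ref{prop:upper}, every graph $H$ on $[k]$ satisfies
\begin{equation}\label{eq:upper}
\proba\big(\bm G_n\smp{k}=H\big)\le b(H)\,\frac{f_k}{f_1}.
\end{equation}

Let $1\le i<k$, and use the notation of Lemma~\ref{lem:powers} with
$m=n-i$. By \eqref{eq:Y}, we have $M'Y^{2i-2}=2Y^{2i-1}-Y^{2i-2}$ and
$(2i-1)M'Y^{2i}=(Y^{2i-1})'$. Hence
\[
f_i=m!\,(2a_{2i-1}-a_{2i-2}),
\qquad
(4i-2)f_{i+1}=m!\cdot 2a_{2i-1}.
\]
It follows that
\[
\frac{f_i}{(4i-2)f_{i+1}}=1-\varepsilon_i,
\qquad\text{where}\quad
0\le\varepsilon_i=\frac{a_{2i-2}}{2a_{2i-1}}\le\sqrt{\frac{i-1}{n-i}}.
\]
The last inequality is Lemma~\ref{lem:powers} for $i\ge2$, and holds for
$i=1$ because $a_0=0$. Also $\varepsilon_i<1$, as $f_i>0$. Multiplying over
$i$, we obtain
\[
\theta:=\frac{f_1}{c_kf_k}=\prod_{i=1}^{k-1}(1-\varepsilon_i)\in(0,1].
\]
By \eqref{eq:Bk} and \eqref{eq:upper}, we have
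$\proba(\bm B_k=H)\ge\theta\,\proba(\bm G_n\smp{k}=H)$ for every $H$.
Therefore
\[
\dTV\big(\bm G_n\smp{k},\bm B_k\big)\le1-\theta
\le\sum_{i=1}^{k-1}\sqrt{\frac{i-1}{n-i}}.
\]
We may assume $k^3\le n$, since the bound to be proved is trivial
otherwise. Then $k(n-i)\ge(k-1)n$ for $i<k$, so each term of the sum is at
most $\sqrt{k/n}$. This proves the first bound of Theorem~\ref{th:rate},
and hence the labeled case of Theorem~\ref{th:main}.\qed

\section{Convergence of unlabeled cographs}\label{sec:unlabeled}

\subsection{Reduction to a uniform labeled cograph}

Let $(\bm G,\bm\sigma)$ be uniform among pairs consisting of a cograph on
$[n]$ and one of its automorphisms. An unlabeled cograph with $a$
automorphisms has $n!/a$ labelings, and so accounts for exactly $n!$ pairs.
The isomorphism class of $\bm G$ thus has the law of $\bm G_n^u$.

\begin{definition}
Let $\sigma$ be an automorphism of a cograph $G$. A module $X$ of $G$ is
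invariant if $\sigma(X)=X$. The cells of $(G,\sigma)$ are the invariant
modules that are minimal for inclusion.
\end{definition}

\begin{lemma}\label{lem:cells}
The cells partition the vertex set. Each cell is a single vertex, or
induces the disjoint union or the join of $r\ge2$ isomorphic graphs.
\end{lemma}

\begin{proof}
A nonempty intersection of invariant modules is an invariant module. Hence
distinct cells are disjoint, and each vertex $v$ lies in a smallest
invariant module $X$. It suffices to show that $X$ is a cell of the stated
form. This is clear if $|X|=1$.

Otherwise, replacing $G$ by $\overline G$ if necessary, we may assume that
$G[X]$ is disconnected. Its components are permuted by $\sigma$. Those in
the orbit of the component of $v$ form an invariant module, which must be
$X$. So the components form a single orbit, and in particular they are
isomorphic.

Now let $X'\subseteq X$ be an invariant module. By invariance, it meets
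every component of $G[X]$. If $X'\ne X$, some component contains an edge
from a vertex $w\notin X'$ to $X'$. But $w$ is not adjacent to the vertices
of $X'$ in the other components, which contradicts the fact that $X'$ is a
module. Hence $X$ is a cell.
\end{proof}

Let $\mathcal P$ be the set of cells of $(\bm G,\bm\sigma)$, and let
$\bm Q$ be the graph on $\mathcal P$ obtained from $\bm G$ by contracting
every cell.

\begin{proposition}\label{prop:quotient}
Conditionally on $\bm\sigma$, on $\mathcal P$ and on the graphs $\bm G[X]$
for $X\in\mathcal P$, the graph $\bm Q$ is uniform among cographs with
vertex set $\mathcal P$.
\end{proposition}

\begin{proof}
Fix a possible value of these data. Conditionally, $\bm G$ is uniform
among the cographs compatible with it. By
Observation~\ref{obs:modules}(c), contracting the cells maps these
injectively to cographs on $\mathcal P$. It remains to see that this map is
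onto.

Take any cograph on $\mathcal P$, and substitute the prescribed graph for
each vertex $X\in\mathcal P$. The result is a cograph $G'$ in which every
$X\in\mathcal P$ is a module. The permutation $\bm\sigma$ preserves each
$X$ and the graph on it, so it is an automorphism of $G'$. By
Observation~\ref{obs:modules}(b), whether an invariant module $X$ is
minimal depends only on the graph on $X$ and on $\bm\sigma$. So every
$X\in\mathcal P$ is a cell of $(G',\bm\sigma)$, and there are no others
since cells are disjoint. Thus $G'$ is compatible with the data.
\end{proof}

\subsection{Size of the cells}

\begin{lemma}\label{lem:small}
Let $n\ge2$ and $\ell=8\log_2n$. The probability that $(\bm G,\bm\sigma)$
has a cell with more than $\ell$ vertices is at most $32/n$.
\end{lemma}

\begin{proof}
Let $u_p$ be the number of unlabeled cographs of size $p$. For all
$p,q\ge1$,
\begin{equation}\label{eq:u}
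u_{p+1}\ge2u_p,\qquad u_pu_q\le8u_{p+q}.
\end{equation}
For the first inequality, add to a cograph either an isolated vertex or a
vertex adjacent to all others. Both operations are injective on
isomorphism classes, and their images are disjoint. For the second, at
least half of the cographs of each size are connected, and disjoint union
is at most two-to-one on pairs of connected cographs.

Fix $r\ge2$ and $d\ge1$ with $s=rd\le n$. Consider an unlabeled cograph of
size $n$ with a module inducing the disjoint union or the join of $r$
copies of a graph of size $d$. By Observation~\ref{obs:modules}(c), it is
determined by a cograph of size $n-s+1$, a vertex of that cograph, a
cograph of size $d$, and the choice between union and join. By
\eqref{eq:u} and $d\le s/2$, the number of such cographs is at most
\[
2n\,u_{n-s+1}\,u_d\le16n\,u_{n-(s-d-1)}\le32n\,2^{-s/2}\,u_n.
\]
If $s>\ell$, this is at most $32\,n^{-3}u_n$. There are at most $n^2$ pairs
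$(r,d)$, so the result follows from Lemma~\ref{lem:cells}.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:rate} in the unlabeled case}

Let $2\le k\le n$ and $\ell=8\log_2n$. Construct $\bm G\smp{k}$, which has
the law of $\bm G_n^u\smp{k}$, from a uniform tuple $(v_1,\dots,v_k)$ of
distinct vertices independent of $(\bm G,\bm\sigma)$. Let $A$ be the event
that all cells have at most $\ell$ vertices and that $v_1,\dots,v_k$ lie in
distinct cells. By Lemma~\ref{lem:small} and a union bound,
\[
\proba(A^c)\le\frac{32}{n}+\binom k2\frac{\ell-1}{n-1}
\le\frac{32}{n}+\frac{k^2\ell}{n}\le\frac{k^3\ell}{n},
\]
where the last step uses $k\ge2$ and $\ell\ge8$.

Condition on $(v_1,\dots,v_k)$ and on the data of
Proposition~\ref{prop:quotient}. This determines whether $A$ occurs. On
$A$, the number $N$ of cells is at least $\max(k,n/\ell)$, and
$\bm G\smp{k}$ is the graph induced by $\bm Q$ on a fixed tuple of $k$
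distinct cells. By Proposition~\ref{prop:quotient}, its conditional law is
that of $\bm G_N\smp{k}$. By the labeled case, this law is within distance
\[
\sqrt{k^3/N}\le\eta:=\sqrt{k^3\ell/n}
\]
of the law of $\bm B_k$. Averaging over the conditioning, we conclude that
\[
\dTV\big(\bm G_n^u\smp{k},\bm B_k\big)\le\min(1,\eta+\eta^2)\le2\eta
\le6\sqrt{\frac{k^3\log_2n}{n}}.
\]
This proves the second bound of Theorem~\ref{th:rate}, and hence the
unlabeled case of Theorem~\ref{th:main}.\qed

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~Aldous.
The continuum random tree III.
\emph{Ann. Probab.} 21 (1993), 248--289.

\bibitem{BBFGMP}
F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin, M.~Maazoun and A.~Pierrot.
Random cographs: Brownian graphon limit and asymptotic degree distribution.
\emph{Random Structures Algorithms} 60 (2022), 166--200.
Statement numbers refer to arXiv:1907.08517.

\bibitem{BDG}
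J.~Borga, W.~Da Silva and E.~Gwynne.
Power-law bounds for increasing subsequences in Brownian separable
permutons and homogeneous sets in Brownian cographons.
arXiv:2303.17030.

\bibitem{Chapuy}
G.~Chapuy.
On the edge-density of the Brownian co-graphon and common ancestors of
pairs in the CRT.
arXiv:2306.07911.

\bibitem{CLS}
D.~G.~Corneil, H.~Lerchs and L.~Stewart Burlingham.
Complement reducible graphs.
\emph{Discrete Appl. Math.} 3 (1981), 163--174.

\bibitem{DJ}
P.~Diaconis and S.~Janson.
Graph limits and exchangeable random graphs.
\emph{Rend. Mat. Appl.} (7) 28 (2008), 33--61.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem{GJW}
B.~Gittenberger, E.~Y.~Jin and M.~Wallner.
On the shape of random P\'olya structures.
\emph{Discrete Math.} 341 (2018), 896--911.

\bibitem{LeGall}
J.-F.~Le Gall.
Random trees and applications.
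\emph{Probab. Surv.} 2 (2005), 245--311.

\bibitem{Lenoir1}
T.~Lenoir.
Graph classes with few $P_4$'s: universality and Brownian graphon limits.
arXiv:2301.13607.

\bibitem{Lenoir2}
T.~Lenoir.
Subgraph densities and scaling limits of random graphs with a prescribed
modular decomposition.
arXiv:2310.01318.

\bibitem{Lovasz}
L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
American Mathematical Society, 2012.

\bibitem{PS}
K.~Panagiotou and B.~Stufler.
Scaling limits of random P\'olya trees.
\emph{Probab. Theory Related Fields} 170 (2018), 801--820.

\bibitem{Stufler}
B.~Stufler.
Graphon convergence of random cographs.
\emph{Random Structures Algorithms} 59 (2021), 464--491.

\bibitem{StuflerOtter}
B.~Stufler.
Probabilistic enumeration and equivalence of nonisomorphic trees.
\emph{Discrete Math. Theor. Comput. Sci.} 27:3 (2025), no.~18.

\bibitem{StuflerPD}
B.~Stufler.
Poisson-Dirichlet graphons and permutons.
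arXiv:2601.14166.

\end{thebibliography}

\end{document}
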